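\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Y}{\mathscr Y}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A contraction argument for a flame front equation]
{A single contraction argument for a fully nonlinear flame front equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the fully nonlinear front equation that Brauner, Hulshof, Lorenzi
and Sivashinsky obtained from a quasi-steady combustion model, and give an
elementary proof of their two main theorems. First, we recover the stability
threshold of the planar front. Second, we prove that the rescaled front
converges to the solution of the Kuramoto--Sivashinsky equation. Both results
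follow from one contraction argument, in a norm which reduces the linear theory
to an estimate for a scalar ordinary differential equation.
\end{abstract}

\maketitle

\section{Introduction}

A planar premixed flame may break into cells when the deficient reactant
diffuses faster than heat. The Near Equidiffusional Flames model of Matkowsky
and Sivashinsky \cite{MS} describes this phenomenon by a free interface problem
for the temperature and the enthalpy. Its parameter is
$\alpha=\frac12\beta(1-Le)$, where $\beta$ and $Le$ are the Zeldovich and Lewis
numbers. Close to the onset of instability, a formal expansion (see \cite{S})
leads to the Kuramoto--Sivashinsky (K--S) equation
\begin{equation}\label{KS}
\Phi_\tau+4\Phi_{\eta\eta\eta\eta}+\Phi_{\eta\eta}+\tfrac12(\Phi_\eta)^2=0.
\end{equation}

In \cite{BHLS}, Brauner, Hulshof, Lorenzi and Sivashinsky eliminated the
temperature and the enthalpy from a simplified, quasi-steady form of the model,
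with $\alpha>0$. They found that the perturbation $\varphi(t,y)$ of the planar
front, assumed $\ell$-periodic in $y$, satisfies
\begin{equation}\label{front}
\frac{\partial}{\partial t}\mathscr B\varphi
=\mathscr S\varphi+\mathscr F((\varphi_y)^2).
\end{equation}
Here $\mathscr B$, $\mathscr S$ and $\mathscr F$ multiply the mode $e^{iky}$,
$k\in\frac{2\pi}{\ell}\mathbb Z$, respectively by
\begin{equation}\label{symbols}
\begin{gathered}
b_k=X_k^2+\alpha X_k-\alpha,\qquad s_k=-4k^4+(\alpha-1)k^2,\\
f_k=\tfrac14(X_k^3-3X_k^2-4\alpha X_k+4\alpha),
\end{gathered}
\end{equation}
where $X_k=\sqrt{1+4k^2}$. Since $\mathscr F$ has order three, the nonlinear
term carries four derivatives of $\varphi$, as many as $\mathscr S\varphi$. In
this sense \eqref{front} is \emph{fully nonlinear}.

Our aim is a short, self-contained proof of the two main theorems of
\cite{BHLS}. Section \ref{sect-2} fixes the function spaces and the notion of
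solution; $\|\cdot\|_m$ denotes the norm of the periodic Sobolev space
$H^m_\sharp$. In Section \ref{sect-3} we show that there is an exact solution
near any sufficiently accurate approximate one. In Section \ref{sect-4} we apply
this to solutions of the linearized equation, and obtain
\cite[Thm.~1.1]{BHLS} in the following form.

\begin{theorem}\label{thm:1}
Let $\alpha,\ell>0$, let $m\ge3$ be an integer, and set
$\alpha_c=1+16\pi^2/\ell^2$.
\begin{enumerate}[\rm (a)]
\item For $\alpha<\alpha_c$, the null solution of \eqref{front} is orbitally
stable with asymptotic phase. Namely, there are $a_0,C>0$ and $\omega<0$ such
that each datum with $\|\varphi_0\|_m<a_0$ generates a unique solution on
$[0,+\infty)$, and, for some constant $p_\infty$,
\[
|p_\infty|\le C\|\varphi_0\|_m,\qquad
\|\varphi(t)-p_\infty\|_m\le Ce^{\omega t}\|\varphi_0\|_m,\quad t\ge0.
\]
\item For $\alpha>\alpha_c$, the null solution is unstable. Namely, there are
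$\rho>0$ and solutions, with data arbitrarily small in $H^m_\sharp$, which reach
an $L^2$-distance at least $\rho$ from the set of constants.
\end{enumerate}
\end{theorem}

Section \ref{sect-5} deals with the passage from \eqref{front} to K--S. The
relevant scaling is
\begin{equation}\label{scaling}
\alpha=1+\e,\qquad \ell=\ell_0/\sqrt\e,\qquad
\tau=\e^2t,\qquad \eta=\sqrt\e\,y,\qquad \varphi=\e\psi,
\end{equation}
with $\ell_0$ fixed. Taking a solution of K--S as the approximate solution, we
obtain the principal result, \cite[Thm.~1.2]{BHLS}.

\begin{theorem}\label{thm:2}
Fix $\ell_0,T>0$, an integer $m\ge7$, and $\Phi_0\in H^m_\sharp$ of period
$\ell_0$. Let $\Phi$ be the $\ell_0$-periodic solution of \eqref{KS} on $[0,T]$
with datum $\Phi_0$. There are $\e_0\in(0,1)$ and $C>0$ with the following
property. For $0<\e\le\e_0$ and $\alpha=1+\e$, Equation \eqref{front} has exactly
one classical solution $\varphi$ on $[0,T/\e^2]$ with period $\ell_0/\sqrt\e$ and
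datum $\varphi(0,y)=\e\Phi_0(\sqrt\e\,y)$, and
\begin{equation}\label{error}
|\varphi(t,y)-\e\Phi(\e^2t,\sqrt\e\,y)|\le C\e^2,
\qquad 0\le t\le T/\e^2,\quad y\in\mathbb R.
\end{equation}
In fact, in the variables \eqref{scaling},
$\|\psi(\tau)-\Phi(\tau)\|_{m-2}\le C\e$ for $\tau\in[0,T]$.
\end{theorem}

In \cite{BHLS}, Theorem \ref{thm:1} rests on the theory of fully nonlinear
equations with sectorial linear part. Theorem \ref{thm:2} is proved there by
higher-order energy estimates, a nonlinear Gronwall lemma, a Galerkin scheme with
a compactness argument, and a further energy estimate for uniqueness. For
rigorous derivations of K--S from related models, see \cite{AHW,BFHLS,BHuL,BHL}.

We need only Fourier series and Banach's fixed point theorem. We measure each
Fourier coefficient by its maximum in time, with a weight $e^{-\mu\tau}$, and sum
over the frequencies afterwards. The effect of the nonlinearity is then governed
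by one quotient of the rescaled symbols, which satisfies
\[
\frac{|kf_{\e,k}|}{\mu b_{\e,k}+4k^4-k^2}\le\frac1{\sqrt{\mu-1}}+16\e .
\]
The first term accounts for the K--S nonlinearity and the second for the fully
nonlinear correction. Taking first $\mu$ large and then $\e$ small gives a
contraction on the whole of $[0,T]$, whatever the size of $\Phi$.

The ingredients of this method are known. Norms with the time supremum inside
the sum over frequencies were used by Duchon and Robert \cite{DR}, and in dyadic
form by Chemin and Lerner \cite{CL}. Ambrose and Mazzucato \cite{AM} applied them
to small solutions of K--S. The large exponential weight is Bielecki's device
\cite{B}. The closest argument we know is that of Belin and Schneider \cite{BS},
who justify the Ginzburg--Landau approximation for quasilinear
reaction-diffusion-advection systems by an exponentially weighted contraction,
with linear estimates proved frequency by frequency. Their problem calls for a
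splitting into critical and damped modes and for a higher-order approximate
solution; neither is needed here. What we add is the observation that, for
\eqref{front}, these ideas reduce both theorems to Proposition \ref{prop}.

The regularity of $\Phi$ that we use is proved in the Appendix.

\section{The mathematical setting}\label{sect-2}

Functions of the space variable are real-valued and $\ell$-periodic. We write
\[
u=\sum_k\widehat u(k)e^{iky},\qquad \jb k=(1+k^2)^{1/2},\qquad
\|u\|_n^2=\sum_k\jb k^{2n}|\widehat u(k)|^2,
\]
where $k$ runs over $\frac{2\pi}{\ell}\mathbb Z$ and $n\ge0$ is an integer. With
$\gamma=(\sum_k\jb k^{-2})^{1/2}$, the Cauchy--Schwarz inequality gives
$\|u\|_\infty\le\sum_k|\widehat u(k)|\le\gamma\|u\|_1$. In particular,
$H^{n+1}_\sharp\subset C^n$.

By a \emph{solution} of \eqref{front} on an interval $I$ we mean a function
$\varphi\in C(I;H^3_\sharp)$ whose Fourier coefficients are of class $C^1$ and
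satisfy
\[
b_k\widehat\varphi_t(t,k)=s_k\widehat\varphi(t,k)+f_k\widehat{(\varphi_y)^2}(t,k).
\]
Uniqueness will be proved in this class, which contains all classical solutions.
Conversely, a solution in $C(I;H^5_\sharp)$ is classical. Indeed, both terms on
the right of \eqref{front} then lie in $C(I;H^1_\sharp)$. Since $b_k\ge1+4k^2$,
integration in time gives $\varphi\in C^1(I;H^3_\sharp)$. Hence
$\varphi\in C(I;C^4)\cap C^1(I;C^2)$, and \eqref{front} holds pointwise, with
continuous terms.

Let now $I=[t_0,t_1]$ and $\mu\in\mathbb R$. For $g\in C(I;\mathbb C)$ and
$u\in C(I;L^2)$, set
\[
[g]_\mu=\max_{t\in I}e^{-\mu t}|g(t)|,\qquad
\|u\|_{n,\mu}^2=\sum_k\jb k^{2n}[\widehat u(\cdot,k)]_\mu^2 .
\]
Let $\Y^n(I)$ be the space of those $u$ for which $\|u\|_{n,\mu}$ is finite. It
does not depend on $\mu$. It is complete, being a closed real subspace of a
weighted $\ell^2$ space of $C(I;\mathbb C)$-valued sequences. We have
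\begin{equation}\label{embed}
C(I;H^{n+1}_\sharp)\subset\Y^n(I)\subset C(I;H^n_\sharp).
\end{equation}
The first inclusion holds because $\gamma<+\infty$. The second holds because the
Fourier series of $u\in\Y^n(I)$ converges in $H^n_\sharp$, uniformly on $I$.
Clearly,
\begin{equation}\label{weights}
\|u(t)\|_n\le e^{\mu t}\|u\|_{n,\mu},\qquad
\|u\|_{n,0}\le E\|u\|_{n,\mu},\qquad E:=\max_{t\in I}e^{\mu t}.
\end{equation}

\begin{lemma}\label{lem-product}
Let $n\ge1$ and $c_n=2^n\gamma$. For $u,v\in\Y^n(I)$ and $\mu,\nu\in\mathbb R$,
\[
\|uv\|_{n,\mu+\nu}\le c_n\|u\|_{n,\mu}\|v\|_{n,\nu}.
\]
\end{lemma}

\begin{proof}
Put $U_k=[\widehat u(\cdot,k)]_\mu$ and $V_k=[\widehat v(\cdot,k)]_\nu$. Since
$\jb k\le\jb j+\jb{k-j}$,
\[
\jb k^n[\widehat{uv}(\cdot,k)]_{\mu+\nu}
\le2^{n-1}\sum_j\big(\jb j^n+\jb{k-j}^n\big)U_jV_{k-j}.
\]
Apply Young's inequality $\ell^2*\ell^1\subset\ell^2$, together with
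$\sum_kU_k\le\gamma\|u\|_{n,\mu}$ and $\sum_kV_k\le\gamma\|v\|_{n,\nu}$.
\end{proof}

The next lemma is all the linear theory we need.

\begin{lemma}\label{lem-ode}
Let $b>0$ and $s\in\mathbb R$ be such that $d:=\mu b-s>0$. If $bg'=sg+h$ on $I$,
with $h$ continuous, then
\[
[g]_\mu\le e^{-\mu t_0}|g(t_0)|+d^{-1}[h]_\mu .
\]
\end{lemma}

\begin{proof}
The function $G=e^{-\mu t}g$ satisfies $bG'+dG=e^{-\mu t}h$. Hence
\[
G(t)=e^{-d(t-t_0)/b}G(t_0)
+\int_{t_0}^tb^{-1}e^{-d(t-t')/b}\,e^{-\mu t'}h(t')\,dt',
\]
and the integral of the kernel $b^{-1}e^{-d(t-t')/b}$ is at most $d^{-1}$.
\end{proof}

\section{From approximate to exact solutions}\label{sect-3}

In this section $b_k>0$, $s_k$ and $f_k$ are any real symbols, even in $k$, with
$b_0=1$, $s_0=0$ and $f_0=-\frac12$. This covers both \eqref{symbols} and its
rescaled version.

A front $\varphi$ is determined by its slope $u=\varphi_y$ and its mean
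$p=\widehat\varphi(\cdot,0)$, and $\|\varphi-p\|_{n+1}\le C_\ell\|u\|_n$ by
Poincar\'e's inequality. In these unknowns, \eqref{front} is equivalent to
\begin{align}
b_k\widehat u_t(t,k)&=s_k\widehat u(t,k)+ikf_k\widehat{u^2}(t,k),
\qquad k\ne0,\label{slope}\\
p'(t)&=-\tfrac12\|u(t)\|_0^2.\label{mean}
\end{align}
Since $p$ is obtained by integration, it is enough to solve \eqref{slope}. Its
solutions are understood to have zero mean and to belong to $C(I;H^2_\sharp)$.

If $v$ has zero mean and Fourier coefficients of class $C^1$, its
\emph{residual} is
\[
r_k=s_k\widehat v(\cdot,k)+ikf_k\widehat{v^2}(\cdot,k)-b_k\widehat v_t(\cdot,k),
\qquad k\ne0.
\]

\begin{proposition}\label{prop}
Let $n\ge2$ and let $v\in\Y^n(I)$ be as above. Suppose that
$d_k:=\mu b_k-s_k>0$ for $k\neq0$, and that $\kappa,\delta>0$ satisfy
\begin{gather}
\sup_{k\ne0}\frac{|kf_k|}{d_k}\le\kappa,\qquad
\sum_{k\ne0}\jb k^{2n}\frac{[r_k]_\mu^2}{d_k^2}\le\delta^2,\label{hyp}\\
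4c_n\kappa\big(\|v\|_{n,0}+2E\delta\big)<1.\label{small}
\end{gather}
Then \eqref{slope} has exactly one solution $u$ on $I$ with $u(t_0)=v(t_0)$.
Moreover, $u\in\Y^n(I)$ and $\|u-v\|_{n,\mu}\le2\delta$.
\end{proposition}

\begin{proof}
\emph{Existence.} For $w\in\Y^n(I)$, let $\Gamma w$ be the function with zero
mean whose Fourier coefficients $g_k$, $k\ne0$, solve
\[
b_kg_k'=s_kg_k+ikf_k\,\widehat{(2vw+w^2)}(\cdot,k)+r_k,\qquad g_k(t_0)=0.
\]
It is real-valued, because the symbols are real and even. The function $u=v+w$
satisfies \eqref{slope}, has zero mean and equals $v$ at $t_0$ if and only if
$w=\Gamma w$.

Lemmas \ref{lem-product} and \ref{lem-ode} and \eqref{hyp} show that $\Gamma$
maps $\Y^n(I)$ into itself, that $\|\Gamma0\|_{n,\mu}\le\delta$, and that
\[
\|\Gamma w-\Gamma z\|_{n,\mu}\le\kappa\|(2v+w+z)(w-z)\|_{n,\mu}
\le c_n\kappa\|2v+w+z\|_{n,0}\|w-z\|_{n,\mu}.
\]
By \eqref{weights} and \eqref{small}, on the ball $\|w\|_{n,\mu}\le2\delta$ the
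map $\Gamma$ has Lipschitz constant at most
$q:=2c_n\kappa(\|v\|_{n,0}+2E\delta)<\frac12$. In particular,
\begin{equation}\label{strict}
\|w\|_{n,\mu}\le2\delta\quad\Longrightarrow\quad
\|\Gamma w\|_{n,\mu}\le\delta+2q\delta<2\delta .
\end{equation}
So $\Gamma$ has exactly one fixed point $w$ in this ball, and $u=v+w$ is the
required solution.

\emph{Uniqueness.} Conditions \eqref{hyp} and \eqref{small} remain true if $n$ is
replaced by $1$ and $I$ by a subinterval $[t_0,t]$. Hence so do the contraction
property and \eqref{strict}. Let $v+z$ be any solution with $z(t_0)=0$. Then
$z\in\Y^1(I)$ by \eqref{embed}, and $z=\Gamma z$. Let $N(t)$ be the norm
$\|z\|_{1,\mu}$ computed on $[t_0,t]$. The function $N$ is continuous, by
dominated convergence, and $N(t_0)=0$. By \eqref{strict}, it never takes the value
$2\delta$. Therefore $N(t_1)<2\delta$. Thus $z$ and $w$ are fixed points in a
ball of $\Y^1(I)$ on which $\Gamma$ is a contraction, and $z=w$.
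\end{proof}

\section{Stability of the planar front}\label{sect-4}

\subsection{The symbols and the linearized equation}
We return to the symbols \eqref{symbols}. The linear growth rates
$l_k=s_k/b_k$ tend to $-\infty$, so that $\omega_*=\max_{k\ne0}l_k$ is attained
at some $k_*>0$. Since $b_k>0$, $s_k=k^2(\alpha-1-4k^2)$, and the smallest
positive frequency is $2\pi/\ell$, the number $\omega_*$ has the sign of
$\alpha-\alpha_c$.

\begin{lemma}\label{lem-linear}
Given $n\ge2$ and $\mu>\omega_*$, there is $a_0>0$ with the following property.
Let $I=[t_0,t_1]$ be any interval on which $\mu t\le0$. Let $v$ have zero mean and
satisfy $\widehat v_t=l_k\widehat v$ and $\|v\|_{n,\mu/2}\le a$, where
$0<a\le a_0$. Then \eqref{slope} has a unique solution $u$ on $I$ with
$u(t_0)=v(t_0)$, and $\|u-v\|_{n,\mu}\le a/4$.
\end{lemma}

\begin{proof}
We have $d_k=b_k(\mu-l_k)>0$ for $k\ne0$, while $d_k\sim4k^4$ and
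$|kf_k|\sim2k^4$ as $|k|\to+\infty$. Hence $\kappa=\sup_{k\ne0}|kf_k|/d_k$ is
finite and positive. Set $a_0=(8c_n\kappa)^{-1}$. The residual is
$r_k=ikf_k\widehat{v^2}(\cdot,k)$, so by Lemma \ref{lem-product} we may take
$\delta=c_n\kappa a^2\le a/8$. Since $\mu t\le0$ on $I$, we have $E\le1$ and
$\|v\|_{n,0}\le a$. The left-hand side of \eqref{small} is then at most $5/8$,
and Proposition \ref{prop} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
We use Lemma \ref{lem-linear} with $n=m-1$.

(a) Here $\omega_*<0$. Take $\mu=\omega\in(\omega_*,0)$, $I=[0,T]$,
$u_0=D_y\varphi_0$ and $\widehat v(t,k)=e^{l_kt}\widehat u_0(k)$. Then
\[
\|v\|_{n,\mu/2}\le\|v\|_{n,\mu}=\|u_0\|_n\le\|\varphi_0\|_m<a_0 .
\]
The lemma applies for every $T>0$ and every $a\in(\|u_0\|_n,a_0]$. It gives a
unique global solution of \eqref{slope} with datum $u_0$, and
$\|u(t)\|_n\le\frac54e^{\omega t}\|u_0\|_n$. By \eqref{mean}, $p$ has a limit
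$p_\infty$, and $|p(t)-p_\infty|\le Ce^{2\omega t}\|u_0\|_n^2$ for $t\ge0$. These
two bounds and Poincar\'e's inequality prove (a).

(b) Here $\omega_*>0$, and, as usual, we follow the most unstable mode. Take
$\mu=2\omega_*$, $I=[-T,0]$ and $v=\sigma e^{\omega_*t}\cos(k_*y)$, where
$\sigma>0$ is fixed by $\|v(0)\|_n=a_0$. Then $\|v\|_{n,\mu/2}=a_0$, and the
solution given by the lemma satisfies
\[
\jb{k_*}^n|\widehat u(0,k_*)|\ge\frac{a_0}{\sqrt2}-\frac{a_0}4\ge\frac{a_0}4 .
\]
Thus the front which equals $\sigma k_*^{-1}e^{-\omega_*T}\sin(k_*y)$ at time
$-T$ satisfies, for every constant $c$,
\[
\|\varphi(0)-c\|_0\ge|\widehat\varphi(0,k_*)|\ge
\rho:=\frac{a_0}{4k_*\jb{k_*}^n}.
\]
The equation is autonomous, and $\sigma$ and $\rho$ do not depend on $T$. Letting
$T\to+\infty$ proves (b).\qed

\section{Convergence to the Kuramoto--Sivashinsky equation}\label{sect-5}

\subsection{Rescaling and estimates of the symbols}
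From now on the period is $\ell_0$ and $k\in\frac{2\pi}{\ell_0}\mathbb Z$, so that
the constants $c_n$ do not depend on $\e$. Under \eqref{scaling}, each term of
\eqref{front} acquires a factor $\e^3$. The equation becomes
\begin{equation}\label{rescaled}
b_{\e,k}\widehat\psi_\tau(\tau,k)
=s_k\widehat\psi(\tau,k)+f_{\e,k}\widehat{(\psi_\eta)^2}(\tau,k).
\end{equation}
Here $s_k$ now stands for $k^2-4k^4$, while $b_{\e,k}$ and $f_{\e,k}$ are given by
\eqref{symbols} with $\alpha=1+\e$ and with $\sqrt{1+4\e k^2}$ in place of $X_k$.
Replacing $b_{\e,k}$ by $1$ and $f_{\e,k}$ by $-\frac12$ turns \eqref{rescaled}
into K--S.

\begin{lemma}\label{lem-symbols}
For $0<\e\le1$ and all $k$,
\[
0\le b_{\e,k}-1\le8\e k^2,\qquad
|f_{\e,k}+\tfrac12|\le8\e\jb k^3,\qquad
1-s_k\ge\tfrac12\jb k^4 .
\]
\end{lemma}

\begin{proof}
Set $\xi=\sqrt\e\,|k|$ and $Z=\sqrt{1+4\xi^2}-1$, so that
$0\le Z\le\min\{2\xi,2\xi^2\}$. Then
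\[
b_{\e,k}-1=4\xi^2+\alpha Z,\qquad
f_{\e,k}+\tfrac12=\xi^2Z-2\xi^2-(\alpha-\tfrac14)Z .
\]
Since $1<\alpha\le2$, the first quantity lies in $[0,8\xi^2]$, and the second has
modulus at most $2\xi^3+6\xi^2\le8\e\jb k^3$. Finally,
$2(1-s_k)-\jb k^4=(1-2k^2)^2+3k^4$.
\end{proof}

It is classical that the periodic Cauchy problem for K--S has a unique global
solution (see \cite{Ta,Te}). We use only that the solution $\Phi$ given in
Theorem \ref{thm:2} belongs to $C([0,T];H^1_\sharp)$. Its slope $v=\Phi_\eta$ then
lies in $C([0,T];L^2)$ and satisfies
\begin{equation}\label{KS-slope}
\widehat v_\tau(\tau,k)=s_k\widehat v(\tau,k)-\tfrac{ik}2\widehat{v^2}(\tau,k).
\end{equation}
The following fact is proved in Appendix \ref{app}.

\begin{lemma}\label{lem-KS}
The function $v=\Phi_\eta$ belongs to $\Y^{m-1}([0,T])$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:2}}
We apply Proposition \ref{prop} to the symbols of \eqref{rescaled}, with
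$I=[0,T]$, $n=m-3$ and $v=\Phi_\eta$. Set
\[
M=1+\|v\|_{n+2,0},\qquad \nu=8c_nM,\qquad \mu=1+\nu^2 .
\]
These numbers do not depend on $\e$. By Lemma \ref{lem-symbols},
\[
d_k=\mu b_{\e,k}-s_k\ge\nu^2+\tfrac12\jb k^4\ge\nu|k|,\qquad
|kf_{\e,k}|\le|k|+8\e\jb k^4 .
\]
Hence the first condition in \eqref{hyp} holds with $\kappa=\nu^{-1}+16\e$.

By \eqref{KS-slope}, the residual of $v$ is
\[
r_k=(1-b_{\e,k})s_k\widehat v(\cdot,k)
+ik\big(f_{\e,k}+\tfrac12b_{\e,k}\big)\widehat{v^2}(\cdot,k).
\]
Since $|s_k|\le4\jb k^4$, Lemma \ref{lem-symbols} bounds the moduli of both
coefficients by $32\e\jb k^6$. Therefore
\[
d_k^{-1}[r_k]_\mu\le
64\e\jb k^2\big([\widehat v(\cdot,k)]_0+[\widehat{v^2}(\cdot,k)]_0\big).
\]
By Lemma \ref{lem-product}, the second condition in \eqref{hyp} holds with
$\delta=K\e$, where $K=64(M+c_{n+2}M^2)$.

The left-hand side of \eqref{small} is at most
\[
4c_n(\nu^{-1}+16\e)(M+2e^{\mu T}K\e),
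\]
which tends to $\frac12$ as $\e\to0$. So there is $\e_0\in(0,1)$ such that
\eqref{small} holds for $0<\e\le\e_0$. For such $\e$, Proposition \ref{prop} and
\eqref{mean} give a unique solution $\psi$ of \eqref{rescaled} on $[0,T]$ with
$\psi(0)=\Phi_0$. Its slope $u$ belongs to $\Y^{m-3}([0,T])$, and
\[
\|u(\tau)-v(\tau)\|_{m-3}\le2e^{\mu T}K\e,\qquad\tau\in[0,T].
\]
The mean of $\psi-\Phi$ vanishes at $\tau=0$, and its derivative is
$\frac12(\|v\|_0^2-\|u\|_0^2)$, which is $O(\e)$ uniformly on $[0,T]$. By
Poincar\'e's inequality,
\[
\|\psi(\tau)-\Phi(\tau)\|_\infty\le\gamma\|\psi(\tau)-\Phi(\tau)\|_{m-2}\le C\e,
\qquad\tau\in[0,T],
\]
with $C$ independent of $\e$. For $\varphi(t,y)=\e\psi(\e^2t,\sqrt\e\,y)$, this is
\eqref{error}. Finally, $\varphi$ is continuous in time with values in
$H^{m-2}_\sharp\subset H^5_\sharp$, so it is a classical solution.\qed

\appendix

\section{Proof of Lemma \ref{lem-KS}}\label{app}

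Apply Lemma \ref{lem-ode} to \eqref{KS-slope}, with $b=\mu=1$. Since
$1-s_k\ge\frac12\jb k^4$, we get
\begin{equation}\label{boot}
[\widehat v(\cdot,k)]_1\le|\widehat v(0,k)|+\jb k^{-3}[\widehat{v^2}(\cdot,k)]_1,
\end{equation}
where $v(0)\in H^{m-1}_\sharp$. The coefficients of $v^2$ are bounded uniformly
in $\tau$ and $k$, because $|\widehat{v^2}(\tau,k)|\le\|v(\tau)\|_0^2$. Hence
\eqref{boot} gives $v\in\Y^2([0,T])$. If $v\in\Y^j([0,T])$ with $2\le j\le m-2$,
then $v^2\in\Y^j([0,T])$ by Lemma \ref{lem-product}, and \eqref{boot} gives
$v\in\Y^{j+1}([0,T])$. The lemma follows by induction.\qed

\end{document}
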